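\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Res}{\mathrm{Res}}
\DeclareMathOperator*{\res}{res}
\newcommand{\n}{\nabla}
\newcommand{\RA}{\mathcal{R}_{A}}
\newcommand{\RD}[1]{\mathcal{R}_{\Delta,#1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Ruelle and Quantum Resonances via a Resolvent Identity]
{Ruelle and Quantum Resonances\\ via a Resolvent Identity}
\author{Claude}
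\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hadfield's correspondence, on convex cocompact hyperbolic manifolds, between the generalised resonant states of the geodesic flow and those of the Laplacian on symmetric tensors. We expand the resolvent of the flow in resolvents of the Laplacian and take residues.
\end{abstract}

\maketitle

\section{Introduction}

By Selberg's trace formula \cite{selberg}, the closed geodesics of a compact hyperbolic surface determine the spectrum of its Laplacian. Patterson and Perry \cite{pp} obtained a counterpart for convex cocompact manifolds, with quantum resonances in place of eigenvalues. The geodesic flow also has a spectrum of its own, formed by the Ruelle resonances. On closed hyperbolic manifolds, Dyatlov, Faure, and Guillarmou \cite{dfg} described these resonances and their states through the Laplacian on trace-free, divergence-free symmetric tensors. The convex cocompact version is due to Guillarmou, Hilgert, and Weich \cite{ghw} for surfaces, and to Hadfield \cite{h:ruelle} in higher dimensions.

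These proofs, like those for other spaces of rank one \cite{kw,ah}, pass through the boundary at infinity. Hadfield's argument has four steps. It characterises Ruelle resonant states by their support and wavefront set, sorts them into bands by inverting horosphere operators, applies the bijectivity of a tensor-valued Poisson transform, and recognises the outcome as a quantum resonant state from asymptotics obtained by Vasy's method. Our purpose is to prove his theorem without any of these steps, by comparing the two resolvents directly.

Throughout, $X=\Gamma\backslash\Hn$ is a smooth oriented convex cocompact hyperbolic manifold of infinite volume, and $n\ge2$.

On the classical side, let $A$ be the generator of the geodesic flow on the unit tangent bundle $SX$. The resolvent
\[
\RA(\lambda)=(A+\lambda)^{-1}=\int_0^\infty e^{-t(A+\lambda)}\,dt,\qquad \Re\lambda>0,
\]
has norm at most $1/\Re\lambda$ on $L^2(SX)$. By \cite{dg}, it extends to a meromorphic family of operators $C_c^\infty(SX)\to\mathcal D'(SX)$ on $\C$, with poles of finite rank. The image of its residue at $\lambda_0$ is the space $\Res_{A,0}(\lambda_0)$ of generalised Ruelle resonant states. The Jordan order of a state is the least power of $A+\lambda_0$ that annihilates it.

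On the quantum side, let $\delta$ be the divergence and set
\[
\Delta:=\n^*\n-m\quad\text{on trace-free symmetric $m$-tensors},\qquad \zeta(s):=s(n-s).
\]
Let $\RD{m}(s)$ be the inverse of $\Delta-\zeta(s)$ on $L^2\cap\ker\delta$, for $\Re s$ large. By \cite[Theorem~1.4]{h:quantum} (and \cite{mm,gz} for functions), it extends to a meromorphic family of operators $C_c^\infty\cap\ker\delta\to C^\infty$ on $\C$, with poles of finite rank. The image of its residue at $s_0$ is the space $\Res_{\Delta,m}(s_0)$ of generalised quantum resonant states. Jordan orders are now taken with respect to $\Delta-\zeta(s_0)$.

One point requires a convention. For $n\ge3$, the point $s_0=n-1$ lies in the physical half-plane $\Re s>\frac n2$, and there we let the residue act on the whole of $L^2\cap\ker\delta$. Thus
\begin{equation}\label{eq:convention}
\Res_{\Delta,m}(n-1)=L^2\cap\ker\delta\cap\ker\bigl(\Delta-\zeta(n-1)\bigr).
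\end{equation}
This is not spelt out in \cite{h:ruelle}, where it affects only the integers $-\frac n2<\lambda_0\le-2$, but it is forced. Remark~\ref{rem:example} shows that the correspondence can fail if only compactly supported sources are admitted at this point.

\begin{theorem}\label{thm:main}
Let $\lambda_0\in\C\setminus\E$, where $\E:=(-\frac n2-\N_0)\cup(-n-\N_0)$. There is a linear isomorphism
\[
\U:\ \bigoplus_{m\in\N_0}\bigoplus_{k=0}^{\lfloor m/2\rfloor}\Res_{\Delta,m-2k}(\lambda_0+m+n)\longrightarrow\Res_{A,0}(\lambda_0)
\]
which preserves Jordan orders.
\end{theorem}

This contains \cite[Theorem~1]{h:ruelle}, whose exceptional set $-\frac n2-\frac12\N_0$ is larger than $\E$.

Here is an outline of the proof. Regard symmetric tensors as functions on $SX$, and let $P_r$ be the orthogonal projector onto the trace-free, divergence-free tensors of rank $r$. One commutation relation gives a difference equation in $\lambda$ for $P_{r'}\RA(\lambda)P_r$. Its solution is zero if $r'\ne r$, and otherwise it is
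\begin{equation}\label{eq:main}
P_r\RA(\lambda)P_r=\sum_{k=0}^\infty c_{r,k}(\lambda)\,\RD{r}(\lambda+n+r+2k)P_r
\end{equation}
with explicit scalars $c_{r,k}$. The shifts in the theorem appear here, with $m=r+2k$. Modulo the range of $A+\lambda$, every tensor is a sum of divergence-free ones, so \eqref{eq:main} accounts for the whole singular part of $\RA(\lambda)$. The residue therefore factors through the direct sum in the theorem. Both factors are triangular with respect to the rank, which makes the first surjective and the second injective. Jordan blocks need no separate argument. The results we quote are the two meromorphic extensions, which are needed to state the theorem, standard spectral theory, and a classical hypergeometric sum.

Several ingredients have precedents. The splitting of $A$ into raising and lowering operators goes back to Gelfand and Fomin \cite{gf} on hyperbolic surfaces and to Guillemin and Kazhdan \cite{gk} in general; see also \cite{psu}. The commutation relation we use is that of the horosphere Laplacian of \cite{dfg,h:ruelle}. The difference equation is an analogue, after Laplace transform, of the differential equation for matrix coefficients used by Ratner \cite{ratner}. For surfaces, Guillarmou and Monard \cite[Appendix]{gm} express a fibre average of the damped flow through the scalar Laplacian, and Faure \cite{faure} analyses the closed case one irreducible representation at a time. The formula for $P_r$ in Lemma~\ref{lem:local} is a version of the spin projectors known in physics \cite{kp,hp}.

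Section~\ref{sec:tensors} fixes notation for symmetric tensors. Section~\ref{sec:hyp} derives the commutation relations and reduces arbitrary tensors to divergence-free ones. Section~\ref{sec:ruelle} proves \eqref{eq:main}. Section~\ref{sec:quantum} describes the residues of its terms, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Symmetric Tensors}\label{sec:tensors}

\subsection{Tensors as functions}

A trace-free symmetric $j$-tensor $f$ on $\R^{n+1}$ is the same thing as a harmonic polynomial $p(\xi)=f(\xi,\dots,\xi)$, homogeneous of degree $j$. We therefore identify trace-free symmetric $j$-tensor fields on $X$ with the functions on $SX$ that are spherical harmonics of degree $j$ on each fibre, and we say that these have degree $j$. The Laplacian $V$ of the fibres acts on them by $j(j+n-1)$.

In an orthonormal frame, $Af=\sum_i\xi_i\n_{e_i}f$. Since $\xi_ip-|\xi|^2\partial_ip/(2j+n-1)$ is harmonic, we obtain
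\[
A=A_++A_-,
\]
where $A_\pm$ changes the degree by $\pm1$. In each degree, $A_-$ is a non-zero constant multiple of $\delta$, both being zero in degree $0$.

We use the bilinear pairing $\pair fg=\int_{SX}fg$. Different degrees are orthogonal, and the transpose of $A_\pm$ is $-A_\mp$.

\subsection{Function spaces}

Among the smooth tensors of degree $j$, let $\Cc_j$ consist of those with compact support, and $H_j$ of those whose covariant derivatives of all orders lie in $L^2$. As $X$ has bounded geometry, $\Cc_j$ is dense in $H_j$, and $H_j$ is the common domain of the powers of the self-adjoint operator $\Delta$. We write $\Cc=\bigoplus_j\Cc_j$ and $H=\bigoplus_jH_j$ for the algebraic direct sums. The space $\Cc$ is dense in $C_c^\infty(SX)$. A distribution $u$ on $SX$ may thus be identified with the sequence $(u_l)_{l\ge0}$ of its components in each degree.

The numbers
\[
\theta_j:=j(j+n),\qquad j\ge-1,
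\]
will occur often. They increase strictly with $j$, and
\begin{equation}\label{eq:theta}
\theta_j-\theta_{j-1}=2j+n-1,\qquad \zeta(s)+\theta_j=(s+j)(n+j-s).
\end{equation}

\section{Hyperbolic Space}\label{sec:hyp}

\subsection{Commutation relations}

Let $G=\mathrm{SO}_0(1,n+1)$. Then $\Gamma\backslash G$ is the oriented frame bundle of $X$, and functions on $SX$ are the $\mathrm{SO}(n)$-invariant functions on it. With $E_{ij}$ the elementary matrices, consider the left invariant vector fields
\[
A=E_{0,n+1}+E_{n+1,0},\qquad Y_i=E_{0i}+E_{i0},\qquad R_i=E_{n+1,i}-E_{i,n+1}
\]
for $1\le i\le n$. They preserve the volume and satisfy
\begin{equation}\label{eq:lie}
[A,Y_i]=R_i,\qquad [A,R_i]=Y_i.
\end{equation}
The fields $A$ and $Y_i$ generate parallel transport in the directions of the frame, while $R_i$ rotates $\xi\in S_xX$ in the plane it spans with the $i$th frame vector. Hence, on functions on $SX$,
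\[
\n^*\n=-A^2-\sum_iY_i^2,\qquad V=-\sum_iR_i^2.
\]
We introduce three symmetric operators,
\[
\Omega:=\n^*\n-V,\qquad W:=\n^*\n+V,\qquad \Delta_-:=-\sum_i(Y_i-R_i)^2.
\]
The first is the Casimir operator and the last is the horosphere Laplacian. In degree $j$ we have $\Omega=\Delta-\theta_{j-1}-(n-1)$ and $W=\Delta+\theta_j$.

\begin{lemma}\label{lem:comm}
On smooth functions on $SX$,
\begin{equation}\label{eq:flow}
\Omega e^{-tA}=e^{-tA}\Omega,\qquad \Delta_-e^{-tA}=e^{-2t}e^{-tA}\Delta_-,\qquad \Delta_-=W+A^2+[V,A].
\end{equation}
In degree $j$,
\begin{gather}
\Delta A_+=A_+(\Delta+\theta_j-\theta_{j-1}),\label{eq:shift}\\
[V,A]=(2j+n)A_+-(2j+n-2)A_-,\label{eq:VA}\\
(2j+n+1)A_-A_+=(2j+n-3)A_+A_--(\Delta+\theta_j).\label{eq:weitz}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:lie}, we have $[A,Y_i^2]=[A,R_i^2]=Y_iR_i+R_iY_i$ and $[A,Y_i-R_i]=-(Y_i-R_i)$. It follows that
\[
[A,\Omega]=0,\qquad [A,\Delta_-]=-2\Delta_-,\qquad [V,A]=\sum_i(Y_iR_i+R_iY_i),
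\]
which gives \eqref{eq:flow}. As $\Omega$ preserves degrees, it commutes with $A_+$, and this is \eqref{eq:shift}. The eigenvalues of $V$ give \eqref{eq:VA}. Finally,
\[
[A,[V,A]]=2\sum_i(Y_i^2+R_i^2)=-2(W+A^2).
\]
By \eqref{eq:VA}, the degree-preserving part of this identity reads
\[
(2j+n)A_-A_+-(2j+n-2)A_+A_-=-W-A_-A_+-A_+A_-,
\]
which is \eqref{eq:weitz}.
\end{proof}

\subsection{Divergence-free tensors}

Recall that $P_r$ is the orthogonal projector of $L^2(SX)$ onto the divergence-free tensors of degree $r$. Put $T_r:=H_r\cap\ker A_-$.

\begin{lemma}\label{lem:gap}
In degree $r$, the projector $P_r$ commutes with $\Delta$, so that $T_r=P_rH_r$ is dense in $\Ran P_r$. There is $\varepsilon>0$ such that $\Delta\ge\varepsilon$ on $\Ran P_r$ for every $r$.
\end{lemma}

\begin{proof}
In degree $r$, the space $\Ran P_r$ is the orthogonal complement of $A_+H_{r-1}$. By \eqref{eq:shift}, the latter is preserved by $(\Delta-z)^{-1}$ for all non-real $z$. This proves the first claim.

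On functions, the spectrum below $n^2/4$ is discrete \cite{lp}. Zero is not an eigenvalue, since an $L^2$ harmonic function is constant and the volume is infinite. For $r\ge1$ we use the usual Bochner argument (compare \cite[Lemma~6.1]{dfg}). If $f\in T_r$, commuting derivatives in curvature $-1$ gives $\n^a\n_bf_{ai_2\dots i_r}=-(n+r-1)f_{bi_2\dots i_r}$. Integration by parts and the Cauchy--Schwarz inequality yield $(n+r-1)\|f\|^2\le\|\n f\|^2$. Thus $\Delta\ge n-1$.
\end{proof}

Consequently there is $\eta>0$ such that every $\RD r(s)$ is a holomorphic family of bounded operators on $\Ran P_r$ for $\Re s>n-\eta$. Moreover $\|\RD r(s+2k)\|=O(k^{-2})$ as $k\to\infty$, locally uniformly in $s\in\C$.

\subsection{Reduction to divergence-free tensors}

For $0\le r\le j$, set
\[
\gamma_{r,j}:=\frac{\theta_j-\theta_{r-1}}{(2j+n+1)(2j+n-1)}>0,\qquad a_{r,j}(z):=-\gamma_{r,j}(z+\theta_j),
\]
and $w_{r,j}:=\prod_{i=r}^{j-1}a_{r,i}$. By Lemma~\ref{lem:gap}, $w_{r,j}(\Delta)$ is invertible on $T_r$.

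\begin{lemma}\label{lem:ladder}
For $f\in T_r$ and $j\ge r$,
\begin{equation}\label{eq:ladder}
A_-A_+^{j-r+1}f=A_+^{j-r}a_{r,j}(\Delta)f.
\end{equation}
For $f\in H_j$,
\begin{equation}\label{eq:decomp}
f=\sum_{r=0}^jA_+^{j-r}\,w_{r,j}(\Delta)^{-1}P_rA_-^{j-r}f.
\end{equation}
\end{lemma}

\begin{proof}
Both formulae are proved by induction on $j$. For the first, put $e=\theta_{j-1}-\theta_{r-1}$, $p=2j+n-1$ and $x=\Delta+\theta_j$, and apply \eqref{eq:weitz} to $A_+^{j-r}f$. By \eqref{eq:shift} and the inductive hypothesis,
\[
(2j+n+1)A_-A_+^{j-r+1}f=-A_+^{j-r}\Bigl(\frac ep(x-p)+(x+e)\Bigr)f=-\frac{e+p}{p}A_+^{j-r}xf.
\]
This also holds for $j=r$, where $e=0$ and $A_-f=0$. As $e+p=\theta_j-\theta_{r-1}$, we have \eqref{eq:ladder}.

For the second, let $f'$ be the sum of the terms with $r<j$ in \eqref{eq:decomp}. By \eqref{eq:ladder} and the inductive hypothesis for $A_-f$, we have $A_-f'=A_-f$. Since $f'$ lies in the range of $A_+$, it follows that $f-f'=P_j(f-f')=P_jf$.
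\end{proof}

We need two consequences. In the first, $H[\lambda]$ denotes the polynomials in $\lambda$ with coefficients in $H$.

\begin{lemma}\label{lem:reduce}
There are polynomials $p_{r,j}(\lambda,z)$, with $p_{r,r}=1$, such that the functions $\beta_{r,j}(\lambda,z):=p_{r,j}(\lambda,z)/w_{r,j}(z)$ satisfy, for all $f\in H_j$,
\[
f\equiv\sum_{r=0}^j\beta_{r,j}(\lambda,\Delta)P_rA_-^{j-r}f\quad\bmod\ (A+\lambda)H[\lambda].
\]
\end{lemma}

\begin{proof}
Let $g\in T_r$. Then $A_+g=Ag\equiv-\lambda g$. For $j>r$, writing $A_+=A-A_-$ and using \eqref{eq:ladder} gives
\[
A_+^{j+1-r}g\equiv-\lambda A_+^{j-r}g-A_+^{j-1-r}a_{r,j-1}(\Delta)g.
\]
By induction, $A_+^{j-r}g\equiv p_{r,j}(\lambda,\Delta)g$ for polynomials $p_{r,j}$ independent of $g$. Insert this in \eqref{eq:decomp}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $q_j(z):=\prod_{r=0}^{j-1}(z+\theta_{r-1})$. Then $q_j(\Delta)P_j$ maps $\Cc_j$ into $\Cc_j\cap\ker\delta$.
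\end{lemma}

\begin{proof}
For $r<j$, consider the differential operator $\Delta+\theta_{r-1}+\gamma_{r,j-1}^{-1}A_+A_-$ on $H_j$. By \eqref{eq:shift} and \eqref{eq:ladder}, it preserves each space $A_+^{j-i}T_i$ and annihilates the one with $i=r$. On $T_j$ it equals $\Delta+\theta_{r-1}$. By \eqref{eq:decomp}, the product of these $j$ differential operators is $q_j(\Delta)P_j$.
\end{proof}

\section{Ruelle Resonances}\label{sec:ruelle}

In this section we fix $r\in\N_0$ and write $h:=\frac n2+r\ge1$.

\subsection{The coefficients}

With $(x)_k=x(x+1)\cdots(x+k-1)$, define
\begin{equation}\label{eq:c}
c_{r,k}(\lambda):=\frac{2\Gamma(2h)}{\Gamma(h)}\,\frac{(h)_k}{k!}\,(\lambda+2k+h)\,(\lambda+k+1)_k\,\frac{\Gamma(\lambda+k+h)}{\Gamma(\lambda+2k+2h)}.
\end{equation}
We abbreviate $c_k=c_{r,k}$ and put $c_{-1}=0$.

\begin{lemma}\label{lem:c}
The functions $c_k$ are holomorphic on $\C\setminus\E$, and $c_k$ has no zeros there with $\Re\lambda+2k<0$. They are bounded, uniformly in $k$, on compact subsets of $\C\setminus\E$ and on $[1,\infty)$. For $\lambda\ge1$,
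\begin{gather}
k(\lambda+k+h)\,c_k(\lambda)=(k+h-1)(\lambda+k+1)\,c_{k-1}(\lambda+2),\label{eq:crec}\\
\sum_{k=0}^\infty\bigl(c_k(\lambda)-c_{k-1}(\lambda+2)\bigr)=4h-2.\label{eq:csum}
\end{gather}
\end{lemma}

\begin{proof}
The first sentence and \eqref{eq:crec} are read off from \eqref{eq:c}. For the bounds, write $(\lambda+k+1)_k=\Gamma(\lambda+2k+1)/\Gamma(\lambda+k+1)$ and use $\Gamma(x+a)/\Gamma(x)\sim x^a$. This bounds $|c_k(\lambda)|$ by a constant times
\[
(k+1)^{h-1}\,|\lambda+k|^{h-1}\,|\lambda+2k|^{2-2h},
\]
both for $\lambda\ge1$ and, when $k$ is large, for $\lambda$ in a compact set.

By \eqref{eq:c} and \eqref{eq:crec},
\[
\frac{c_k(\lambda)-c_{k-1}(\lambda+2)}{c_0(\lambda)}=\frac{\lambda+h+2k}{\lambda+h}\cdot\frac{(\lambda+h)_k\,(h-1)_k\,(\lambda+1)_{2k}}{k!\,(\lambda+2)_k\,(\lambda+2h)_{2k}}.
\]
Since $(x)_{2k}=4^k(\frac x2)_k(\frac{x+1}2)_k$, this is the $k$th term of the Rogers--Dougall sum \cite[\S4.4]{bailey}
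\begin{multline*}
\sum_{k=0}^\infty\frac{a+2k}{a}\cdot\frac{(a)_k(b)_k(c)_k(d)_k}{k!\,(1+a-b)_k(1+a-c)_k(1+a-d)_k}\\
=\frac{\Gamma(1+a-b)\Gamma(1+a-c)\Gamma(1+a-d)\Gamma(1+a-b-c-d)}{\Gamma(1+a)\Gamma(1+a-b-c)\Gamma(1+a-b-d)\Gamma(1+a-c-d)}
\end{multline*}
for $(a,b,c,d)=(\lambda+h,\,h-1,\,\frac{\lambda+1}2,\,\frac{\lambda+2}2)$. The formula is valid when $1+a-b-c-d>0$, and here this number is $\frac12$. By the duplication formula, the right-hand side equals
\[
\frac{\Gamma(h)\,\Gamma(\lambda+2h)}{\Gamma(2h-1)\,\Gamma(\lambda+h+1)}=\frac{4h-2}{c_0(\lambda)}.\qedhere
\]
\end{proof}

\subsection{The resolvent identity}

\begin{proposition}\label{prop:identity}
Let $\Re\lambda>0$. Then \eqref{eq:main} holds, and $P_{r'}\RA(\lambda)P_r=0$ for $r'\ne r$.
\end{proposition}

\begin{proof}
The series in \eqref{eq:main} converges in norm, locally uniformly in $\Re\lambda>0$. By analyticity, we may take $\lambda$ real and large.

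Let $f\in T_r$ and $g\in T_{r'}$, with $r'$ arbitrary, and put $h'=\frac n2+r'$ and $\mu=\lambda+2$. All left invariant derivatives of $e^{-tA}f$ and of $g$ lie in $L^2$, so we may integrate by parts. The Laplace transform of \eqref{eq:flow} gives
\begin{equation}\label{eq:laplace}
\pair{\RA(\lambda)f}{\Omega g}=\pair{\RA(\lambda)\Omega f}{g},\qquad
\pair{\RA(\lambda)f}{\Delta_-g}=\pair{\RA(\mu)\Delta_-f}{g}.
\end{equation}
As $W=\Omega+2V$, the first identity says that $\pair{\RA(\lambda)f}{Wg}=\pair{\RA(\lambda)(W+\nu)f}{g}$, where $\nu=2r'(r'+n-1)-2r(r+n-1)$. We now expand the second. By \eqref{eq:flow} and \eqref{eq:VA},
\[
\Delta_-f=(W+A^2+2hA)f,\qquad \Delta_-g=(W+A^2+2h'A)g.
\]
The transpose of $A^2+2h'A$ is $A^2-2h'A$, and division of polynomials gives
\begin{align*}
(A^2-2h'A)\RA(\lambda)&=\lambda(\lambda+2h')\RA(\lambda)+A-\lambda-2h',\\
\RA(\mu)(A^2+2hA)&=\mu(\mu-2h)\RA(\mu)+A-\mu+2h.
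\end{align*}
Also $\pair{Af}{g}=0$, because $A_-f=A_-g=0$. Hence $F(\lambda):=P_{r'}\RA(\lambda)P_r$ satisfies, on $T_r$,
\begin{equation}\label{eq:difference}
F(\lambda)\bigl(W+\nu+\lambda(\lambda+2h')\bigr)-F(\lambda+2)\bigl(W+\mu(\mu-2h)\bigr)=(4h-2)P_{r'}P_r.
\end{equation}

This equation has at most one solution, among bounded operators on $\Ran P_r$, whose norm tends to zero as $\lambda\to\infty$. Indeed, for large $\lambda$,
\[
0<\mu(\mu-2h)\le\nu+\lambda(\lambda+2h'),
\]
since the last two quantities differ by $4(h-1)(\lambda+1)$ if $r'=r$, and otherwise by $2(h+h'-2)\lambda+O(1)$ with $h+h'\ge3$. As $W\ge0$, the difference $D$ of two such solutions satisfies $\|D(\lambda)\|\le\|D(\lambda+2)\|$. Iterating gives $D=0$. In particular $F=0$ if $r'\ne r$.

Now let $r'=r$ and put $z_k=(\lambda+2k)(\lambda+2k+2h)$. By \eqref{eq:theta}, we have $\Delta-\zeta(\lambda+n+r+2k)=W+z_k$ in degree $r$. The series in \eqref{eq:main} is therefore
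\[
S(\lambda)=\sum_{k\ge0}c_k(\lambda)(W+z_k)^{-1}P_r,
\]
and its norm is $O(1/\lambda)$ by Lemma~\ref{lem:c}. With $S$ in place of $F$, the left-hand side of \eqref{eq:difference} is
\[
\sum_{k\ge0}\Bigl(c_k(\lambda)(W+z_0)-c_{k-1}(\lambda+2)\bigl(W+\mu(\mu-2h)\bigr)\Bigr)(W+z_k)^{-1}.
\]
We have $z_k-z_0=4k(\lambda+k+h)$ and $z_k-\mu(\mu-2h)=4(k+h-1)(\lambda+k+1)$. So by \eqref{eq:crec}, the $k$th term is the scalar $c_k(\lambda)-c_{k-1}(\lambda+2)$, and by \eqref{eq:csum} the sum is $4h-2$. Thus $S$ solves \eqref{eq:difference}, and $S=F$.
\end{proof}

\section{Quantum Resonances}\label{sec:quantum}

The projector $P_r$ does not preserve compact supports. We check that the terms of \eqref{eq:main} nevertheless extend meromorphically and have the expected residues. If $\Delta-z_0$ is nilpotent on some vector space and $a$ is holomorphic near $z_0$, we define $a(\Delta)$ on that space by the Taylor series of $a$. This operator is invertible when $a(z_0)\ne0$.

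\begin{lemma}\label{lem:quantum}
The family $\RD r(s)P_r:\Cc_r\to C^\infty$ extends meromorphically to $\C$. Let $\Pi$ be its residue at $s_0$.
\begin{enumerate}
\item We have $\Pi\Delta=\Delta\Pi$, and $\Delta-\zeta(s_0)$ is nilpotent on $\Ran\Pi$. For $a$ holomorphic near $\zeta(s_0)$,
\[
\res_{s=s_0}\ a(\zeta(s))\,\RD r(s)P_r=a(\Delta)\Pi.
\]
\item Suppose that $\Re s_0<n$, that $s_0\ne\frac n2$, and that $s_0\notin r-\N_0$. If $s_0\ne n-1$, then $\Ran\Pi=\Res_{\Delta,r}(s_0)$. If $s_0=n-1$, then $\Ran\Pi$ is an $L^2$-dense subspace of $\Res_{\Delta,r}(s_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta=\zeta(s)$. For $\Re s>n$,
\begin{equation}\label{eq:continue}
q_r(\zeta)\,\RD r(s)P_r=\RD r(s)\,q_r(\Delta)P_r-\frac{q_r(\Delta)-q_r(\zeta)}{\Delta-\zeta}\,P_r.
\end{equation}
The first term on the right extends meromorphically by Lemma~\ref{lem:local}, and the second is a polynomial in $s$. This gives the extension.

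The identities $\Delta\RD r(s)P_r=\RD r(s)P_r\Delta=\zeta\RD r(s)P_r+P_r$ persist under continuation. They give $\Pi\Delta=\Delta\Pi$, and the residue formula for polynomial $a$. Taking $a(z)=(z-\zeta(s_0))^J$, with $J$ the order of the pole, gives the nilpotence. Taylor expansion then gives the formula for every $a$.

We turn to (2). Let $Q=\Pi(\Cc_r\cap\ker\delta)$, which is $\Res_{\Delta,r}(s_0)$ by definition when $s_0\ne n-1$. Taking residues in \eqref{eq:continue} shows that
\[
q_r(\Delta)\Ran\Pi\subset Q\subset\Ran\Pi.
\]
By \eqref{eq:theta}, $q_r(\zeta(s))=\prod_{i=-1}^{r-2}(s+i)(n+i-s)$. Under our hypotheses this can vanish at $s_0$ only if $s_0=n-1$. In every other case $q_r(\Delta)$ is invertible on $\Ran\Pi$, and so $Q=\Ran\Pi$.

If $s_0=n-1$, then $n\ge3$ and $s_0>\frac n2$. Let $s\to s_0$ along the vertical line, on which the extension agrees with the $L^2$ resolvent. By the spectral theorem, $(\zeta(s_0)-\zeta(s))\RD r(s)P_r$ converges strongly to the orthogonal projector onto the space \eqref{eq:convention}. So $(n-2)\Pi$ is the restriction of this projector to $\Cc_r$, which is dense in the $L^2$ tensors of degree $r$.
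\end{proof}

\begin{remark}\label{rem:example}
The following example, which is not used in the proof, explains \eqref{eq:convention}. Let $\Sigma$ be a closed oriented hyperbolic manifold of dimension $n\ge5$, and let $X=\R\times\Sigma$ with the metric $dt^2+\cosh^2t\,g_\Sigma$. The one-form $\varphi=(\cosh t)^{-n}dt$ is exact, divergence-free and square integrable. Bochner's formula gives $\n^*\n\varphi=n\varphi$, so $\varphi\in\Res_{\Delta,1}(n-1)$. Being exact, $\varphi$ is orthogonal to $\Cc_1\cap\ker\delta$. Compactly supported divergence-free sources therefore produce only a proper subspace of $\Res_{\Delta,1}(n-1)$. By Theorem~\ref{thm:main} and a count of dimensions, the correspondence would fail at $\lambda_0=-2$ if that subspace were used.

With $\rho=e^{-|t|}$ we have $\varphi=\pm2^n\rho^{n-2}(1+\rho^2)^{-n}\rho\,d\rho$ in the two ends. So $\varphi$ also counts as a resonant state in the asymptotic description used in \cite[Section~5]{h:ruelle}.
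\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\lambda_0\notin\E$ and put
\[
s_{r,k}(\lambda):=\lambda+n+r+2k,\qquad \zeta_{r,k}:=\zeta\circ s_{r,k},\qquad I:=\{(r,k)\in\N_0^2\mid\Re s_{r,k}(\lambda_0)<n\}.
\]
The set $I$ is finite. With $r=m-2k$, the summands in the theorem are the spaces $\Res_{\Delta,r}(s_{r,k}(\lambda_0))$, and by Lemma~\ref{lem:gap} they vanish unless $(r,k)\in I$. The hypothesis $\lambda_0\notin\E$ has three consequences.
\begin{enumerate}
\item[(a)] We have $s_{r,k}(\lambda_0)+s_{r,k'}(\lambda_0)\ne n$ for all $r,k,k'$. Hence $\zeta_{r,k}'(\lambda_0)\ne0$, and for fixed $r$ the numbers $\zeta_{r,k}(\lambda_0)$ are distinct.
\item[(b)] We have $s_{r,k}(\lambda_0)\notin r-\N_0$. Hence, by \eqref{eq:theta}, no $w_{r,j}$ vanishes at $\zeta_{r,k}(\lambda_0)$ when $(r,k)\in I$.
\item[(c)] We have $c_{r,k}(\lambda_0)\ne0$ for $(r,k)\in I$, by Lemma~\ref{lem:c}.
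\end{enumerate}

For $(r,k)\in I$, let $\Pi_{r,k}$ be the residue of $\RD r(s)P_r$ at $s_{r,k}(\lambda_0)$, and set
\[
Q_{r,k}:=\Ran\Pi_{r,k},\qquad Q:=\bigoplus_{(r,k)\in I}Q_{r,k}.
\]
By (a), $\zeta_{r,k}$ is invertible near $\lambda_0$. Let $\hat\lambda$ be the endomorphism of $Q$ which equals $\zeta_{r,k}^{-1}(\Delta)$ on $Q_{r,k}$. Then $\hat\lambda-\lambda_0$ is nilpotent, and Lemma~\ref{lem:quantum} gives, for $a$ holomorphic near $\lambda_0$,
\begin{equation}\label{eq:calculus}
\res_{\lambda=\lambda_0}\ a(\lambda)\,\RD r(s_{r,k}(\lambda))P_r=a(\hat\lambda)\,\Pi_{r,k}.
\end{equation}
Let $\Pi_A$ be the residue of $\RA$ at $\lambda_0$. It is continuous and of finite rank, and $\Cc$ is dense in $C_c^\infty(SX)$, so $\Pi_A(\Cc)=\Res_{A,0}(\lambda_0)$.

\subsection{Factorisation of the residue}

Let $f\in\Cc_j$ and $g\in\Cc_l$. Apply Lemma~\ref{lem:reduce} to $f$ with parameter $\lambda$, and to $g$ with parameter $-\lambda$. The transpose of $A-\lambda$ is $-(A+\lambda)$, so both remainders contribute only polynomials in $\lambda$ to $\pair{\RA(\lambda)f}{g}$. By Proposition~\ref{prop:identity}, for $\Re\lambda>0$ this pairing equals, up to a polynomial,
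\begin{equation}\label{eq:expansion}
\sum_{r\le\min(j,l)}\ \sum_{k\ge0}c_{r,k}(\lambda)\,\bigl\langle\RD r(s_{r,k}(\lambda))\,b_r(\lambda,\Delta)P_rA_-^{j-r}f,\ A_-^{l-r}g\bigr\rangle,
\end{equation}
where $b_r(\lambda,z):=\beta_{r,l}(-\lambda,z)\beta_{r,j}(\lambda,z)$.

We continue \eqref{eq:expansion} to the connected open set $\{\Re\lambda>\Re\lambda_0-\eta\}\setminus\E$. The expression $b_r(\lambda,\Delta)P_rA_-^{j-r}f$ is a polynomial in $\lambda$ with coefficients in $T_r$. By the bounds following Lemma~\ref{lem:gap} and those of Lemma~\ref{lem:c}, the terms with $(r,k)\notin I$ have a holomorphic sum on this set.

In a term with $(r,k)\in I$, we replace $b_r(\lambda,\Delta)$ by the scalar $b_r(\lambda,\zeta_{r,k}(\lambda))$. To compute the error, put $w=w_{r,j}w_{r,l}$ and note that
\[
\frac{b_r(\lambda,z)-b_r(\lambda,z')}{z-z'}=\frac{p(\lambda,z,z')}{w(z)\,w(z')}
\]
for a polynomial $p$. Substituting $z=\Delta$ and $z'=\zeta_{r,k}(\lambda)$ shows that the error is a rational function of $\lambda$. By (b), neither the error nor the scalar has a pole at $\lambda_0$.

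We may now take residues by means of \eqref{eq:calculus}. Define $\Psi:\Cc\to Q$ by
\[
(\Psi f)_{r,k}:=c_{r,k}(\hat\lambda)\,\beta_{r,j}(\hat\lambda,\Delta)\,\Pi_{r,k}A_-^{j-r}f\qquad\text{for }f\in\Cc_j,\ r\le j,
\]
and $(\Psi f)_{r,k}:=0$ for $r>j$. For $\varphi=(\varphi_{r,k})\in Q$, let $\U\varphi$ be the sequence whose component of degree $l$ is
\[
(\U\varphi)_l:=\sum_{(r,k)\in I,\ r\le l}(-A_+)^{l-r}\,\beta_{r,l}(-\hat\lambda,\Delta)\,\varphi_{r,k}.
\]
The residue of $\lambda\RA(\lambda)$ at $\lambda_0$ is $-A\Pi_A$. So the residues of \eqref{eq:expansion} and of $\lambda$ times \eqref{eq:expansion} give, on $\Cc$,
\begin{equation}\label{eq:factor}
\Pi_A=\U\Psi,\qquad -A\Pi_A=\U\hat\lambda\Psi.
\end{equation}

\subsection{The isomorphism}

We show by induction on $r$ that $Q_{r,k}\subset\Ran\Psi$. Let $\varphi\in Q_{r,k}$. By (c), there is $f\in\Cc_r$ with $c_{r,k}(\hat\lambda)\Pi_{r,k}f=\varphi$. By (a), there is a polynomial $\chi$ such that $\chi(\Delta)$ is the identity on $Q_{r,k}$ and zero on $Q_{r,k'}$ for $k'\ne k$. Since $\beta_{r,r}=1$, all non-zero components of $\Psi\chi(\Delta)f-\varphi$ have first index less than $r$. This completes the induction, and $\Psi$ is surjective.

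Next let $\varphi\in Q$ be non-zero, and let $r$ be the least index for which some $\varphi_{r,k}$ is non-zero. Then $(\U\varphi)_r=\sum_k\varphi_{r,k}$. By (a), the terms lie in distinct generalised eigenspaces of $\Delta$, so their sum is non-zero. Thus $\U$ is injective.

By \eqref{eq:factor}, $\U$ is therefore an isomorphism from $Q$ onto $\Pi_A(\Cc)=\Res_{A,0}(\lambda_0)$. In particular $Q$ is finite dimensional. Part (2) of Lemma~\ref{lem:quantum} applies by (a) and (b). As a dense subspace of finite dimension is the whole space, it gives $Q_{r,k}=\Res_{\Delta,r}(s_{r,k}(\lambda_0))$ in all cases. So $Q$ is the direct sum in the theorem.

Finally, \eqref{eq:factor} and the surjectivity of $\Psi$ give $(A+\lambda_0)\U=-\U(\hat\lambda-\lambda_0)$. On $Q_{r,k}$ we have
\[
\Delta-\zeta_{r,k}(\lambda_0)=(\hat\lambda-\lambda_0)\bigl(n-s_{r,k}(\hat\lambda)-s_{r,k}(\lambda_0)\bigr),
\]
and the second factor is invertible by (a). Hence the Jordan order of $\U\varphi$ is the largest of the Jordan orders of the $\varphi_{r,k}$. This proves Theorem~\ref{thm:main}.\qed

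\begin{thebibliography}{GHW18}

\bibitem[AH21]{ah}
C.~Arends and J.~Hilgert.
\newblock Spectral correspondences for rank one locally symmetric spaces: the case of exceptional parameters.
\newblock arXiv:2112.11073, 2021.

\bibitem[Bai35]{bailey}
W.~N. Bailey.
\newblock {\em Generalized Hypergeometric Series}.
\newblock Cambridge University Press, 1935.

\bibitem[DFG15]{dfg}
S.~Dyatlov, F.~Faure, and C.~Guillarmou.
\newblock Power spectrum of the geodesic flow on hyperbolic manifolds.
\newblock {\em Anal. PDE}, 8(4):923--1000, 2015.

\bibitem[DG16]{dg}
S.~Dyatlov and C.~Guillarmou.
\newblock Pollicott--Ruelle resonances for open systems.
\newblock {\em Ann. Henri Poincar\'e}, 17(11):3089--3146, 2016.

\bibitem[Fau26]{faure}
F.~Faure.
\newblock From geodesic flow to wave dynamics on hyperbolic surfaces.
\newblock arXiv:2605.28243, 2026.

\bibitem[GF52]{gf}
I.~M. Gelfand and S.~V. Fomin.
\newblock Geodesic flows on manifolds of constant negative curvature.
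\newblock {\em Uspekhi Mat. Nauk}, 7(1):118--137, 1952.

\bibitem[GHW18]{ghw}
C.~Guillarmou, J.~Hilgert, and T.~Weich.
\newblock Classical and quantum resonances for hyperbolic surfaces.
\newblock {\em Math. Ann.}, 370:1231--1275, 2018.

\bibitem[GK80]{gk}
V.~Guillemin and D.~Kazhdan.
\newblock Some inverse spectral results for negatively curved $n$-manifolds.
\newblock {\em Proc. Sympos. Pure Math.}, 36:153--180, 1980.

\bibitem[GM15]{gm}
C.~Guillarmou and F.~Monard.
\newblock Reconstruction formulas for X-ray transforms in negative curvature.
\newblock arXiv:1511.05516, 2015.

\bibitem[GZ95]{gz}
L.~Guillop\'e and M.~Zworski.
\newblock Polynomial bounds on the number of resonances for some complete spaces of constant negative curvature near infinity.
\newblock {\em Asymptotic Anal.}, 11(1):1--22, 1995.

\bibitem[Had17a]{h:quantum}
C.~Hadfield.
\newblock Resonances for symmetric tensors on asymptotically hyperbolic spaces.
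\newblock {\em Anal. PDE}, 10(8):1877--1922, 2017. arXiv:1609.06527.

\bibitem[Had17b]{h:ruelle}
C.~Hadfield.
\newblock Ruelle and quantum resonances for open hyperbolic manifolds.
\newblock arXiv:1708.01200, 2017.

\bibitem[HP24]{hp}
D.~Hutchings and M.~Ponds.
\newblock Spin-$(s,j)$ projectors and gauge-invariant spin-$s$ actions in maximally symmetric backgrounds.
\newblock arXiv:2401.04523, 2024.

\bibitem[KP19]{kp}
S.~M. Kuzenko and M.~Ponds.
\newblock Spin projection operators in (A)dS and partial masslessness.
\newblock arXiv:1910.10440, 2019.

\bibitem[KW17]{kw}
B.~K\"uster and T.~Weich.
\newblock Quantum-classical correspondence on associated vector bundles over locally symmetric spaces.
\newblock arXiv:1710.04625, 2017.

\bibitem[LP82]{lp}
P.~D. Lax and R.~S. Phillips.
\newblock The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces.
\newblock {\em J. Funct. Anal.}, 46(3):280--350, 1982.

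\bibitem[MM87]{mm}
R.~R. Mazzeo and R.~B. Melrose.
\newblock Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature.
\newblock {\em J. Funct. Anal.}, 75(2):260--310, 1987.

\bibitem[PP01]{pp}
S.~J. Patterson and P.~A. Perry.
\newblock The divisor of Selberg's zeta function for Kleinian groups.
\newblock {\em Duke Math. J.}, 106(2):321--390, 2001.

\bibitem[PSU15]{psu}
G.~P. Paternain, M.~Salo, and G.~Uhlmann.
\newblock Invariant distributions, Beurling transforms and tensor tomography in higher dimensions.
\newblock {\em Math. Ann.}, 363:305--362, 2015.

\bibitem[Rat87]{ratner}
M.~Ratner.
\newblock The rate of mixing for geodesic and horocycle flows.
\newblock {\em Ergodic Theory Dynam. Systems}, 7(2):267--288, 1987.

\bibitem[Sel56]{selberg}
A.~Selberg.
\newblock Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series.
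\newblock {\em J. Indian Math. Soc. (N.S.)}, 20:47--87, 1956.

\end{thebibliography}

\end{document}
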